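\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm}{Theorem}

\newcommand{\K}{\Bbbk}
\newcommand{\ts}[1]{\mathsf{#1}}
\newcommand{\HH}[2]{\ts{HH}^{#1}(#2)}
\newcommand{\Hom}{\ts{Hom}}
\newcommand{\Ext}{\ts{Ext}}
\newcommand{\gr}{\ts{gr}\,}
\newcommand{\res}{\ts{res}}
\newcommand{\ord}{\ts{ord}\,}
\newcommand{\hgt}{\ts{ht}\,}
\newcommand{\Ker}{\ts{Ker}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Hochschild cohomology modulo brackets]{The Hochschild cohomology ring modulo nilpotents and brackets need not be finitely generated}
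\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermann proposed a variation of the Snashall--Solberg conjecture, in which the Hochschild cohomology ring of a finite dimensional algebra is divided by the Gerstenhaber ideal generated by its homogeneous nilpotent elements. We prove that this quotient need not be finitely generated. The counterexamples exist over every field, and may be chosen symmetric. They are obtained by controlling the action of derivations on the classes dual to the relations.
\end{abstract}

\section*{Introduction}

This note is concerned with the finite generation of the Hochschild cohomology ring $\HH{*}{\Lambda}$ of a finite dimensional algebra $\Lambda$ over a field $\K$.

Let $\N=\N(\Lambda)$ be the ideal of $\HH{*}{\Lambda}$ generated by the homogeneous nilpotent elements. When they introduced support varieties over arbitrary finite dimensional algebras, Snashall and Solberg conjectured that $\HH{*}{\Lambda}/\N$ is a finitely generated algebra \cite{SS04}. This was confirmed for representation-finite self-injective algebras \cite{GSS03} and for monomial algebras \cite{GSS06}. Xu then found a counterexample in characteristic two \cite{X08}, which Snashall extended to every characteristic \cite{S09}. A symmetric counterexample was recently given by Wang and Zhou \cite{WZ26}.

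Hochschild cohomology also carries the Gerstenhaber bracket \cite{G63}. Hermann proposed to repair the conjecture by enlarging $\N$ to an ideal which is stable under the bracket, and asked whether the resulting quotient is always finitely generated \cite{H16}. We denote by $\G=\G(\Lambda)$ the smallest graded ideal which contains $\N$ and satisfies $[\G,\HH{*}{\Lambda}]\subseteq\G$. One may also require only that $[\G,\G]\subseteq\G$, which gives the smaller \emph{weak} Gerstenhaber ideal. A grading of $\Lambda$ tends to make $\G$ very large. Indeed, the Euler derivation $\theta$ lies in $\N$ if the characteristic is zero, and $[\theta,\alpha]=w\alpha$ for a class $\alpha$ of weight $w$. So $\G$ then contains every class of nonzero weight. This applies in particular to the algebra of Xu and Snashall. As far as we know, Hermann's question has remained open.

Our argument has a parallel in a construction of Assem, Bustamante, Igusa and Schiffler \cite{ABIS}. In order to extend a derivation of an algebra $C$ to its relation-extension $C\ltimes E$, they let it act on the arrows dual to the relations by minus the transpose of its action on the relations. The extended derivation then annihilates the potential, up to cyclic permutation. We work with a commutative algebra with two relations $f,g$. The role of the dual arrows is played by two classes $u_1,u_2$ of degree two, and that of the potential by $fu_1+gu_2$. We choose $f$ and $g$ so that no nonzero combination of the two partial Euler derivations annihilates the potential, even if the coefficients are polynomials in $u_1,u_2$. It follows that all brackets are nilpotent, and we obtain the following negative answer.

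\begin{Thm}
Let $\K$ be any field, and let $S$ be the subalgebra $\K+u_1\K[u_1,u_2]$ of the polynomial ring in two variables of degree two.
\begin{enumerate}[$a)$]
\item There exists a finite dimensional algebra $A$ with two simple modules such that $\N(A)$ contains all Gerstenhaber brackets, and
$$\HH{*}{A}/\G=\HH{*}{A}/\N\simeq S.$$
\item There exist a finite dimensional symmetric algebra $B$ and a surjective morphism of graded algebras $\HH{*}{B}\to S$ which vanishes on all Gerstenhaber brackets.
\end{enumerate}
In particular, $\HH{*}{A}/\G$ and $\HH{*}{B}/\G$ are neither finitely generated nor noetherian.
\end{Thm}

The same conclusion holds for the weak Gerstenhaber ideal, and even for the ideal generated by $\N$, all brackets and all classes of odd degree. Part $b)$ thus also strengthens the result of \cite{WZ26}.

Two ingredients of the proof have earlier sources. Producing a ring such as $S$ from a one-point extension is the mechanism behind the example of Xu and Snashall, see \cite{S09,H16}. The comparison of an algebra with its trivial extension is taken from \cite{CMRS03,ABIS,AGST16}. The new point is the control of the bracket. Our condition on $f$ and $g$ is in the spirit of Saito's criterion for quasi-homogeneity \cite{S71}.

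Section 1 fixes the notation. In section 2 we construct a local algebra all of whose brackets are nilpotent. We prove part $a)$ in section 3 and part $b)$ in section 4. Section 5 compares an explicit instance of $A$ with its graded version.

\section{Preliminaries}

\subsection{Hochschild cochains}\label{sub:cochains}
Let $\Lambda$ be a finite dimensional algebra, and let $\Lambda_0$ be the subalgebra spanned by a family of orthogonal idempotents with sum $1$. We write $\C^n(\Lambda)=\Hom_{\Lambda_0^e}(\Lambda^{\otimes n},\Lambda)$, with tensor products over $\Lambda_0$. The differential is
\begin{align*}
(\delta c)(a_0,\ldots,a_n)={}&a_0c(a_1,\ldots,a_n)+\sum_{i=1}^n(-1)^ic(a_0,\ldots,a_{i-1}a_i,\ldots,a_n)\\
&+(-1)^{n+1}c(a_0,\ldots,a_{n-1})a_n.
\end{align*}
The cup product $c\cup c'$ multiplies the values of $c$ and $c'$. The bracket $[c,c']$ is a signed sum of the cochains obtained by inserting one of $c,c'$ in an argument of the other \cite{G63}. The cohomology $\HH{*}{\Lambda}$ and its two operations do not depend on $\Lambda_0$. They can also be computed with \emph{normalised} cochains, that is, those which vanish as soon as an argument lies in $\Lambda_0$, see \cite{GS86}.

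If $e$ is a sum of some of the chosen idempotents, then restricting cochains to arguments in $e\Lambda e$ commutes with the differential, the cup product and the insertions. We thus obtain a map
$$\res\colon\HH{*}{\Lambda}\longrightarrow\HH{*}{e\Lambda e}$$
which preserves products and brackets.

A grading of $\Lambda$ induces a grading of the cochains, which is additive for both operations. If $\theta$ is the Euler derivation, which multiplies each homogeneous element by its degree, and $c$ raises degrees by $w$, then $[\theta,c]=wc$. We also use the K\"unneth isomorphism of graded algebras $\HH{*}{\Lambda\otimes\Gamma}\simeq\HH{*}{\Lambda}\otimes\HH{*}{\Gamma}$, valid for finite dimensional algebras, see for instance \cite{LZ14}. It respects any gradings of $\Lambda$ and $\Gamma$.

\subsection{Trivial extensions}\label{sub:trivial}
Let $B=C\ltimes E$ be the trivial extension of an algebra $C$ by a bimodule $E$. We grade $B$ by placing $C$ in degree $0$ and $E$ in degree $1$, and call the induced degree of a cochain its \emph{level}. Every nonzero homogeneous cochain has level at most $1$.

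Let $p\colon B\to C$ be the projection and $q\colon C\to B$ the inclusion. The formula $\varphi(c)=p\,c\,q^{\otimes n}$ defines a morphism of complexes which respects cup products, and hence a morphism of algebras
$$\varphi\colon\HH{*}{B}\longrightarrow\HH{*}{C},$$
see \cite{ABIS,AGST16}. It vanishes on cochains of nonzero level. A cochain of level $0$ sends $C^{\otimes n}$ to $C$, so $\varphi$ preserves the bracket of two such cochains.

\subsection{Filtered complexes}
Let $K$ be a complex of finite dimensional vector spaces, with a decreasing filtration by subcomplexes $F^wK$, $w\in\mathbb Z$, which is finite in each degree. We call $w$ the \emph{weight} of the summand $F^wK/F^{w+1}K$ of $\gr K$. A cocycle $c\in F^wK^n$ has a \emph{symbol} $\sigma_w(c)$, namely its class in the part of weight $w$ of $H^n(\gr K)$. The \emph{order} $\ord\alpha$ of $\alpha\in H^n(K)$ is the largest $w$ such that $\alpha$ has a representative in $F^wK$, with $\ord 0=\infty$.

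\setcounter{thm}{\value{subsection}}
\begin{lem}\label{lem:symbol}
Let $c\in F^wK^n$ be a cocycle.
\begin{enumerate}[$a)$]
\item If the class of $c$ has order exactly $w$, then $\sigma_w(c)\neq0$.
\item If $c$ is a coboundary, and $H^{n-1}(\gr K)$ vanishes in all weights smaller than $w$, then $\sigma_w(c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma_w(c)=0$, then $c-\delta b\in F^{w+1}K$ for some $b\in F^wK$. This proves $a)$.

For $b)$, write $c=\delta b$ with $b\in F^vK$. If $v<w$, then the image of $b$ in $\gr K$ is a cocycle of weight $v$, hence a coboundary. Subtracting a coboundary from $b$, we may therefore increase $v$. After finitely many steps we have $b\in F^wK$, so that $\sigma_w(c)=0$.
\end{proof}

\section{A local algebra with nilpotent brackets}\label{sec:local}

We choose $d\in\{7,8\}$ and $s\in\{3,4\}$ such that
$$d\neq0\quad\text{and}\quad s+2\neq0\quad\text{in }\K.$$
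For instance, we take $d=7$ unless the characteristic is $7$, and $s=3$ unless it is $5$. Set
$$v_1=x^{d-2}y^3,\qquad v_2=x^sy^{d+1-s},\qquad f=x^d+v_1,\qquad g=y^d+v_2.$$
The monomials $v_1,v_2$ are distinct, have degree $d+1$, and all their exponents are at most $d-2$. Let
$$R=\K[[x,y]]/(f,g),$$
with maximal ideal $\m$. The initial forms $x^d,y^d$ of $f,g$ form a regular sequence. Hence, by \cite{VV78}, the graded algebra associated to the $\m$-adic filtration is
$$\ol R=\K[x,y]/(x^d,y^d).$$
In particular, the monomials $x^iy^j$ with $0\leqslant i,j<d$ form a basis of $R$ adapted to this filtration. Being a local artinian complete intersection, $R$ is a symmetric algebra.

We first recall the cohomology of $\ol R$. This algebra is bigraded by the degrees in $x$ and in $y$, and \emph{weight} refers to the total degree. Let $\theta_1=x\partial_x$ and $\theta_2=y\partial_y$. Let $U_1$ be the $2$-cocycle given on the basis by
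$$U_1(x^iy^j,x^{i'}y^{j'})=\begin{cases}x^{i+i'-d}y^{j+j'}&\text{if }i+i'\geqslant d,\\0&\text{otherwise,}\end{cases}$$
and define $U_2$ by exchanging $x$ and $y$. Their classes $u_1,u_2$ have respective bidegrees $(-d,0)$ and $(0,-d)$. Since $d\neq0$ in $\K$, the cohomology of $\K[x]/(x^d)$, see \cite{Ho00}, and the K\"unneth formula show that $\HH{*}{\ol R}$ has as basis the products
\begin{equation}\label{eq:basis}
x^iy^j\,\theta_1^a\theta_2^b\,u_1^lu_2^m,\qquad 0\leqslant i,j\leqslant d-1,\quad a,b\in\{0,1\},\quad l,m\geqslant0,
\end{equation}
subject to $i\leqslant d-2$ if $(a,l)\neq(0,0)$, and $j\leqslant d-2$ if $(b,m)\neq(0,0)$. If such a product has cohomological degree $n$ and weight $w$, then
\begin{equation}\label{eq:height}
2w+dn=2(i+j)+d(a+b).
\end{equation}
This number lies between $0$ and $6d$, and is zero exactly for the monomials in $u_1,u_2$. For odd $n$ it is at least $d$, with equality exactly for the monomials in $u_1,u_2$ multiplied by $\theta_1$ or $\theta_2$.

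We now filter the cochains of $R$. Let $F^w\C^n(R)$ consist of those $c$ which satisfy
$$c(\m^{i_1},\ldots,\m^{i_n})\subseteq\m^{i_1+\cdots+i_n+w}\qquad\text{for all }i_1,\ldots,i_n\geqslant0,$$
where $\m^i=R$ for $i\leqslant0$. Cup products and insertions send $F^w\times F^{w'}$ to $F^{w+w'}$, and $\gr\C(R)=\C(\ol R)$. We define the \emph{height} of $\alpha\in\HH{n}{R}$ to be
$$\hgt\alpha=2\,\ord\alpha+dn.$$
Since the bracket lowers the cohomological degree by one, we have
\begin{equation}\label{eq:ineq}
\hgt(\alpha\beta)\geqslant\hgt\alpha+\hgt\beta,\qquad\hgt[\alpha,\beta]\geqslant\hgt\alpha+\hgt\beta-d.
\end{equation}
By Lemma \ref{lem:symbol} $a)$ and (\ref{eq:height}), the height of a nonzero class lies between $0$ and $6d$, and is at least $d$ in odd degree.

\begin{lem}\label{lem:lift-u}
There exist cocycles $\wt U_1,\wt U_2\in F^{-d}\C^2(R)$ with symbols $u_1,u_2$.
\end{lem}

\begin{proof}
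Let $R'=\K[[x,y]]/(f^2,g)$ and let $t$ be the class of $f$. As above, $\gr R'=\K[x,y]/(x^{2d},y^d)$. Hence the elements $x^iy^j$ and $tx^iy^j$, with $0\leqslant i,j<d$, form a basis of $R'$ adapted to its filtration. Thus $R'=R\oplus tR$ is a first order deformation of $R$, and its multiplication has the form $r*r'=rr'+t\wt U_1(r,r')$ for a cocycle $\wt U_1$.

The initial form of $t$ is $x^d$. Therefore $\wt U_1\in F^{-d}$, and its image in $\C(\ol R)$ is $U_1$. We obtain $\wt U_2$ in the same way from the ideal $(f,g^2)$.
\end{proof}

The next lemma is the only place where the terms $v_1,v_2$ matter. The two symbols computed in its proof are the results of applying $\theta_1,\theta_2$ to the potential $fu_1+gu_2$, when they act on $u_1,u_2$ by the dual rule of \cite{ABIS}.

\begin{lem}\label{lem:odd}
Every class of odd degree in $\HH{*}{R}$ has height greater than $d$.
\end{lem}

\begin{proof}
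We identify $R$ and $\ol R$ as vector spaces, by means of the monomial basis. The multiplication of $R$ is then $\mu_0+\mu_1+\cdots$, where $\mu_i$ has weight $i$ and $\mu_0$ is the multiplication of $\ol R$. The relations $x^d=-v_1$ and $y^d=-v_2$ give
$$\mu_1=-v_1U_1-v_2U_2.$$
Here $v_1U_1$ has bidegree $(-2,3)$ and $v_2U_2$ has bidegree $(s,1-s)$.

Consider $\theta_i$ as an element of $F^0\C^1(R)$. It is a derivation for $\mu_0$, so $\delta\theta_i\in F^1$. The component of weight one of $\delta\theta_i$ is
$$(r,r')\longmapsto\mu_1(r,\theta_ir')-\theta_i\mu_1(r,r')+\mu_1(\theta_ir,r'),$$
which is $-[\theta_i,\mu_1]$. Consequently
\begin{equation}\label{eq:potential}
\begin{aligned}
\sigma_1(\delta\theta_1)&=-2\,v_1u_1+s\,v_2u_2,\\
\sigma_1(\delta\theta_2)&=3\,v_1u_1+(1-s)\,v_2u_2.
\end{aligned}
\end{equation}

Assume that some $\alpha\in\HH{2m+1}{R}$ has height $d$, that is, order $w=-dm$. Let $c\in F^w$ represent it. By Lemma \ref{lem:symbol} $a)$ and (\ref{eq:height}), we have
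$$\sigma_w(c)=P\theta_1+Q\theta_2,$$
where $P,Q\in\K[u_1,u_2]$ are forms of degree $m$, not both zero. By Lemma \ref{lem:lift-u}, there exist cocycles $\wt P,\wt Q\in F^w\C^{2m}(R)$ with symbols $P,Q$. Set
$$z=\wt P\cup\theta_1+\wt Q\cup\theta_2\in F^w.$$
The image of $c-z$ in $\gr\C(R)$ is a coboundary, so $z'=c-z-\delta b$ lies in $F^{w+1}$ for some $b\in F^w$. Then $\delta z=-\delta z'$, and hence $\sigma_{w+1}(\delta z)=0$.

On the other hand, $\delta z=\wt P\cup\delta\theta_1+\wt Q\cup\delta\theta_2$. Using (\ref{eq:potential}), we get
$$(-2P+3Q)\,v_1u_1+\bigl(sP+(1-s)Q\bigr)\,v_2u_2=0$$
in $\HH{*}{\ol R}$. The monomials $v_1,v_2$ are distinct and have exponents at most $d-2$. By (\ref{eq:basis}), the classes $v_1u_1$ and $v_2u_2$ are therefore linearly independent over $\K[u_1,u_2]$. So both coefficients vanish. The determinant of the resulting linear system in $P,Q$ is $-(s+2)\neq0$. Thus $P=Q=0$, a contradiction.
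\end{proof}

For $\alpha\in\HH{2m}{R}$, choose a representative $c\in F^{-dm}$ and set
$$\rho(\alpha)=\sigma_{-dm}(c)\in\K[u_1,u_2].$$
This does not depend on $c$, by Lemma \ref{lem:symbol} $b)$, because all weights of $\HH{2m-1}{\ol R}$ are at least $-d(m-1)$. We let $\rho$ be zero in odd degrees. Thus $\rho(\alpha)=0$ if and only if $\hgt\alpha>0$.

\begin{prop}\label{prop:rho}
The map $\rho\colon\HH{*}{R}\to\K[u_1,u_2]$ is a surjective morphism of graded algebras. It vanishes on all brackets, and every homogeneous element of its kernel is nilpotent.
\end{prop}

\begin{proof}
Symbols are multiplicative, so $\rho$ respects products of classes of even degree. A product with a factor of odd degree has positive height, by (\ref{eq:ineq}). Hence $\rho$ is a morphism of algebras, and it is surjective by Lemma \ref{lem:lift-u}.

If $[\alpha,\beta]$ has even degree, then one of $\alpha,\beta$ has odd degree. Lemma \ref{lem:odd} and (\ref{eq:ineq}) then give $\hgt[\alpha,\beta]>0$. Finally, if $\hgt\alpha>0$, then $\alpha^{6d+1}$ has height greater than $6d$, and so is zero.
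\end{proof}

\section{The cohomology of a one-point extension}\label{sec:onepoint}

Both $g$ and $f-x^d$ are multiples of $y$. Hence the module $M=R/(y)$ is equal to $\K[x]/(x^d)$. We let $A$ be the one-point extension
$$A=\begin{pmatrix}\K&M\\0&R\end{pmatrix},$$
which has dimension $d^2+d+1$. Let $e$ be the diagonal idempotent such that $eAe=R$. Our aim is to compute the image of $\rho\circ\res\colon\HH{*}{A}\to\K[u_1,u_2]$.

The groups $\Ext^n_R(M,M)$ are the cohomology groups of the bar complex $\C^n(M)=\Hom_\K(M\otimes R^{\otimes n},M)$, whose differential we denote by $\delta_M$. The formula
$$\chi(c)(m,r_1,\ldots,r_n)=m\,c(r_1,\ldots,r_n)$$
defines a morphism of complexes $\C(R)\to\C(M)$. It induces the usual morphism of algebras $\chi\colon\HH{*}{R}\to\Ext^*_R(M,M)$, see \cite{SS04}. The following lemma is contained in \cite{Hap89,GMS03}, and we recall its short proof.

\begin{lem}\label{lem:happel}
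In positive degrees, the image of $\res\colon\HH{*}{A}\to\HH{*}{R}$ is $\Ker\chi$. The product of two classes of positive degree in $\Ker\res$ is zero.
\end{lem}

\begin{proof}
We use normalised cochains relative to $e$ and $1-e$. For $n\geqslant1$, an $n$-cochain of $A$ is a pair $(c,h)$ with $c\in\C^n(R)$ and $h\in\C^{n-1}(M)$, according as its first argument lies in $R$ or in $M$. We have
$$\res(c,h)=c,\qquad\delta(c,h)=(\delta c,\ \chi(c)-\delta_Mh).$$
So a cocycle $c$ extends to $A$ if and only if $\chi(c)$ is a coboundary. A class in $\Ker\res$ has a representative of the form $(0,h)$, and the cup product of two such cochains is zero.
\end{proof}

\begin{lem}\label{lem:image}
We have $\rho(\Ker\chi)=u_1\K[u_1,u_2]$.
\end{lem}

\begin{proof}
Let $R'=R\oplus tR$ be as in the proof of Lemma \ref{lem:lift-u}. The module $R'/(y)=\K[x]/(x^{2d})$, on which $t$ acts as $x^d$, is a first order deformation $M\oplus tM$ of $M$. Write its action as $m*r=mr+t\,h(m,r)$. Associativity gives
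$$m\,\wt U_1(r,r')=h(mr,r')-h(m,rr')+h(m,r)r',$$
that is, $\chi(\wt U_1)=\delta_Mh$. Since $\Ker\chi$ is an ideal and $\rho$ is surjective, $\rho(\Ker\chi)$ contains $u_1\K[u_1,u_2]$.

For the other inclusion, we filter $M$ by the submodules $M\m^i$, and filter $\C(M)$ in the same way as $\C(R)$. Then $\gr M$ is the $\ol R$-module $\ol M=\ol R/(y)$, and $\gr\C(M)=\C(\ol M)$. The map $\chi$ preserves the filtrations, and induces the analogous morphism $\ol\chi\colon\HH{*}{\ol R}\to\Ext^*_{\ol R}(\ol M,\ol M)$.

The module $\ol M$ has the periodic resolution
$$\cdots\longrightarrow\ol R\xrightarrow{\ y\ }\ol R\xrightarrow{\ y^{d-1}\ }\ol R\xrightarrow{\ y\ }\ol R\longrightarrow\ol M\longrightarrow0.$$
Thus each $\Ext^n_{\ol R}(\ol M,\ol M)$ is a copy of $\ol M$. Its generator has bidegree $(0,-dm)$ if $n=2m$, and $(0,-dm-1)$ if $n=2m+1$. No bidegree has a negative first coordinate, so $\ol\chi(u_1)=0$.

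Next, $\ol\chi(u_2)\neq0$. Otherwise, reversing the computation above, $\ol M$ would deform to a module $\ol M\oplus t\ol M$ over $\K[x,y]/(x^d,y^{2d})$, with $t=y^d$. The image of $y$ on this module would lie in $t\ol M$, so $y^2$, and hence $t$, would act as zero, which is absurd. By its bidegree, $\ol\chi(u_2)$ is therefore a nonzero multiple of the periodicity class of the resolution. So all its powers are nonzero.

Now let $\alpha\in\HH{2m}{R}\cap\Ker\chi$ be represented by $c\in F^{-dm}$. The cochain $\chi(c)\in F^{-dm}\C(M)$ is a coboundary, and all weights of $\Ext^{2m-1}_{\ol R}(\ol M,\ol M)$ are at least $-d(m-1)-1\geqslant-dm$. Lemma \ref{lem:symbol} $b)$ gives $\ol\chi(\rho(\alpha))=0$. Hence the coefficient of $u_2^m$ in $\rho(\alpha)$ is zero, and $u_1$ divides $\rho(\alpha)$.
\end{proof}

We can now prove the first half of the main theorem.

\begin{thm}\label{thm:A}
The morphism $\rho\circ\res$ has image $S=\K+u_1\K[u_1,u_2]$ and kernel $\N(A)$, and it vanishes on all brackets. In particular, $\G(A)=\N(A)$ and $\HH{*}{A}/\G\simeq S$.
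\end{thm}

\begin{proof}
The image is $\K$ in degree zero, and is given by Lemmata \ref{lem:happel} and \ref{lem:image} in positive degrees. Since $\res$ preserves brackets, Proposition \ref{prop:rho} shows that $\rho\circ\res$ vanishes on them. Its kernel contains $\N(A)$ because $S$ is reduced.

Conversely, let $\alpha$ be a homogeneous element of the kernel. By Proposition \ref{prop:rho}, some power of $\alpha$ lies in $\Ker\res$. If $\alpha$ has positive degree, it is then nilpotent by Lemma \ref{lem:happel}. If it has degree zero, then it is a non-invertible element of the centre of $A$. This centre is local because $A$ is connected, so $\alpha$ is again nilpotent.
\end{proof}

\begin{cor}\label{cor:notfg}
The algebra $\HH{*}{A}/\G$ is neither finitely generated nor noetherian.
\end{cor}

\begin{proof}
Let $S_+=u_1\K[u_1,u_2]$. Every element of $S_+^2$ is divisible by $u_1^2$. Hence the elements $u_1u_2^j$, for $j\geqslant0$, are linearly independent in $S_+/S_+^2$, and the ideal $S_+$ is not finitely generated.
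\end{proof}

\section{The symmetric case}\label{sec:symmetric}

Let $D=\Hom_\K(-,\K)$. For any algebra $C$, the trivial extension $B=C\ltimes DC$ is symmetric, with respect to the form
$$\langle(a,\xi),(a',\xi')\rangle=\xi(a')+\xi'(a).$$
We first extend cocycles from $C$ to $B$. As in \cite{ABIS}, the action on the dual part is dictated by invariance under cyclic permutation. The result is known, see \cite{CMRS03,AGST16}.

\begin{lem}\label{lem:surj}
If $B=C\ltimes DC$, then $\varphi\colon\HH{*}{B}\to\HH{*}{C}$ is surjective.
\end{lem}

\begin{proof}
We take tensor products over $\K$. Sending a cochain $c$ of $B$ to the linear form $\langle b_0,c(b_1,\ldots,b_n)\rangle$ identifies $\C(B)$ with the dual of the Hochschild chain complex $(B^{\otimes(n+1)})_n$. In the same way, $\C(C)$ is the dual of its subcomplex $(DC\otimes C^{\otimes n})_n$. The map $\varphi$ is the transpose of the inclusion, so it suffices to show that this inclusion has a retraction.

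The quotients of the spaces $B^{\otimes(n+1)}$ by the signed cyclic permutations form a complex, see \cite[2.1]{L98}. This complex is graded by the number of factors from $DC$. A tensor with exactly one such factor has a unique cyclic permutation in which this factor comes first. Hence $(DC\otimes C^{\otimes n})_n$ maps isomorphically onto the summand of degree one, which gives the retraction.
\end{proof}

The morphism $\varphi$ need not preserve the bracket of a class of level $1$ with a class of level $-1$. To control these brackets in every characteristic, we add a triangular factor. Let $H$ be the path algebra of the quiver $1\to2$, with primitive idempotents $\varepsilon_1,\varepsilon_2$. From now on,
$$C=A\otimes H,\qquad B=C\ltimes DC,\qquad\Gamma=H\ltimes DH.$$
Cochains are taken relative to the products of $e,1-e$ with $\varepsilon_1,\varepsilon_2$. The corners of $C$ at $1\otimes\varepsilon_1$ and at $e\otimes\varepsilon_1$ are $A$ and $R$, respectively. We define $\lambda$ to be the composition
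$$\HH{*}{B}\xrightarrow{\ \varphi\ }\HH{*}{C}\xrightarrow{\ \res\ }\HH{*}{A}\xrightarrow{\ \res\ }\HH{*}{R}\xrightarrow{\ \rho\ }\K[u_1,u_2].$$

\begin{lem}\label{lem:lambda}
The morphism of algebras $\lambda$ has image $S$.
\end{lem}

\begin{proof}
A cocycle $c$ of $A$ is the restriction of the cocycle of $C$ given by
$$(a_1\otimes h_1,\ldots,a_n\otimes h_n)\longmapsto c(a_1,\ldots,a_n)\otimes h_1\cdots h_n.$$
So $\HH{*}{C}\to\HH{*}{A}$ is surjective. We conclude by Lemma \ref{lem:surj} and Theorem \ref{thm:A}.
\end{proof}

\begin{lem}\label{lem:gamma}
The components of level $-1$ of $\HH{0}{\Gamma}$ and $\HH{1}{\Gamma}$ are zero.
\end{lem}

\begin{proof}
The algebra $\Gamma$ has no element of degree $-1$, which settles the first case. It is generated by $\varepsilon_1,\varepsilon_2$, the arrow $a\in\varepsilon_1H\varepsilon_2$, and its dual $a^*\in\varepsilon_2(DH)\varepsilon_1$. A derivation of level $-1$ in $\C^1(\Gamma)$ vanishes on $H$, and sends $a^*$ into $\varepsilon_2H\varepsilon_1=0$. It is therefore zero.
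\end{proof}

\begin{lem}\label{lem:brackets}
The morphism $\lambda$ vanishes on all brackets.
\end{lem}

\begin{proof}
Let $\alpha,\beta\in\HH{*}{B}$ be homogeneous for the cohomological degree and for the level. If their levels do not add up to zero, then $\varphi[\alpha,\beta]=0$. If both have level zero, then $\varphi[\alpha,\beta]=[\varphi\alpha,\varphi\beta]$. The restriction of this class to $R$ is a bracket, on which $\rho$ vanishes. Since levels are at most one, it remains to treat the case where $\alpha$ has level $1$ and $\beta$ has level $-1$.

Because $DR\simeq R$ as bimodules, the corner of $B$ at $e\otimes1$ is
$$(R\otimes H)\ltimes D(R\otimes H)\simeq R\otimes\Gamma.$$
This isomorphism preserves levels and is the identity on $R\otimes H$. Let $\alpha',\beta'\in\HH{*}{R\otimes\Gamma}$ be the restrictions of $\alpha,\beta$. Let $\psi$ be the composition
$$\C(R\otimes\Gamma)\xrightarrow{\ \varphi\ }\C(R\otimes H)\xrightarrow{\ \res\ }\C(R).$$
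Since $\varphi$ commutes with restriction to corners, we have
$$\lambda[\alpha,\beta]=\rho\,\psi[\alpha',\beta'].$$

We filter $R\otimes\Gamma$ by the ideals $\m^i\otimes\Gamma$, and define the filtration of the cochains and the height of a class as in section \ref{sec:local}. The inequalities (\ref{eq:ineq}) remain valid. The map $\psi$ preserves the filtrations, so it does not decrease heights. The filtered complex $\C(R\otimes\Gamma)$ is the direct sum of its components of given level, and its associated graded complex has cohomology
$$\HH{n}{\ol R\otimes\Gamma}=\bigoplus_j\HH{n-j}{\ol R}\otimes\HH{j}{\Gamma}.$$
By (\ref{eq:height}), an element of weight $w$ of the summand of index $j$ satisfies $2w+dn\geqslant dj$. By Lemma \ref{lem:gamma}, only the summands with $j\geqslant2$ contribute to level $-1$. Lemma \ref{lem:symbol} $a)$ thus gives $\hgt\alpha'\geqslant0$ and $\hgt\beta'\geqslant2d$. It follows that
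$$\hgt\psi[\alpha',\beta']\geqslant\hgt[\alpha',\beta']\geqslant d>0,$$
and hence $\rho\,\psi[\alpha',\beta']=0$.
\end{proof}

These lemmata give the second half of the main theorem.

\begin{thm}\label{thm:B}
For the symmetric algebra $B$, the morphism $\lambda$ induces a surjection $\HH{*}{B}/\G\to S$. In particular, $\HH{*}{B}/\G$ is neither finitely generated nor noetherian.
\end{thm}

\begin{proof}
The ideal $\Ker\lambda$ contains $\N(B)$, because $S$ is reduced, and it contains all brackets, by Lemma \ref{lem:brackets}. Hence it contains $\G(B)$. Now apply Lemma \ref{lem:lambda} and the proof of Corollary \ref{cor:notfg}.
\end{proof}

Since $S$ is concentrated in even degrees, the kernels of $\rho\circ\res$ and of $\lambda$ also contain all classes of odd degree. This proves the variants of the theorem mentioned in the introduction.

\section{An example}

Let $\K$ have characteristic zero, and take $d=7$ and $s=3$. The quiver of $A$ has two vertices, an arrow $a$ from the first to the second, and two loops $x,y$ at the second. The relations are
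$$xy-yx,\qquad x^7+x^5y^3,\qquad y^7+x^3y^5,\qquad ay,$$
together with the monomials of degree $13$ in $x,y$. The algebra $A$ has dimension $57$, and the symmetric algebra $B$ has dimension $342$. By Theorem \ref{thm:A}, the classes corresponding to
$$u_1,\quad u_1u_2,\quad u_1u_2^2,\quad\ldots$$
are indecomposable in $\HH{*}{A}/\G$, in degrees $2,4,6,\ldots$

Now delete the terms $x^5y^3$ and $x^3y^5$. We obtain the graded algebra $\ol A$, which is the one-point extension of $\ol R$ by $\ol M$. Lemma \ref{lem:odd} was used only for the statements about brackets, so the same proof gives $\HH{*}{\ol A}/\N\simeq S$. But the Euler derivation $\theta$ of $\ol A$ multiplies the relations $x^7,y^7$ by $7$, and thus multiplies the dual classes $u_1,u_2$ by $-7$. A homogeneous class $\alpha$ of weight $w\neq0$ is equal to $w^{-1}[\theta,\alpha]$, and so lies in $\G(\ol A)$. A class of positive degree and weight zero maps to zero in $S$, and so lies in $\N(\ol A)$. Therefore $\HH{*}{\ol A}/\G$ vanishes in all positive degrees.

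The algebras $A$ and $\ol A$ thus have the same Hochschild cohomology ring modulo nilpotents. The bracket removes all of its positive part for $\ol A$, and none of it for $A$.

\begin{thebibliography}{99}

\bibitem{ABIS} I. Assem, J.C. Bustamante, K. Igusa and R. Schiffler, \emph{The first Hochschild cohomology group of a cluster-tilted algebra revisited}, arXiv:1209.2146.

\bibitem{AGST16} I. Assem, M.A. Gatica, R. Schiffler and R. Taillefer, \emph{Hochschild cohomology of relation extension algebras}, J. Pure Appl. Algebra 220 (2016); arXiv:1507.06142.

\bibitem{CMRS03} C. Cibils, E. Marcos, M.J. Redondo and A. Solotar, \emph{Cohomology of split algebras and of trivial extensions}, Glasg. Math. J. 45 (2003); arXiv:math/0102194.

\bibitem{G63} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

\bibitem{GS86} M. Gerstenhaber and S.D. Schack, \emph{Relative Hochschild cohomology, rigid algebras, and the Bockstein}, J.~Pure Appl. Algebra 43 (1986), 53--74.

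\bibitem{GMS03} E.L. Green, E.N. Marcos and N. Snashall, \emph{The Hochschild cohomology ring of a one point extension}, Comm. Algebra 31 (2003), 357--379.

\bibitem{GSS03} E.L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003), 3387--3393.

\bibitem{GSS06} E.L. Green, N. Snashall and \O. Solberg, \emph{The Hochschild cohomology ring modulo nilpotence of a monomial algebra}, J. Algebra Appl. 5 (2006), 153--192.

\bibitem{Hap89} D. Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989, 108--126.

\bibitem{H16} R. Hermann, \emph{Homological epimorphisms, recollements and Hochschild cohomology -- with a conjecture by Snashall--Solberg in view}, Adv. Math. 299 (2016), 687--759.

\bibitem{Ho00} T. Holm, \emph{Hochschild cohomology rings of algebras $k[X]/(f)$}, Beitr\"age Algebra Geom. 41 (2000), 291--301.

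\bibitem{LZ14} J. Le and G. Zhou, \emph{On the Hochschild cohomology ring of tensor products of algebras}, J. Pure Appl. Algebra 218 (2014), 1463--1477.

\bibitem{L98} J.-L. Loday, \emph{Cyclic homology}, second edition, Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{S71} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

\bibitem{S09} N. Snashall, \emph{Support varieties and the Hochschild cohomology ring modulo nilpotence}, Proceedings of the 41st Symposium on Ring Theory and Representation Theory, 2009, 68--82.

\bibitem{SS04} N. Snashall and \O. Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. 88 (2004), 705--732.

\bibitem{VV78} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. 72 (1978), 93--101.

\bibitem{WZ26} K. Wang and G. Zhou, \emph{A symmetric counterexample to the Snashall--Solberg conjecture}, arXiv:2608.17706.

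\bibitem{X08} F. Xu, \emph{Hochschild and ordinary cohomology rings of small categories}, Adv. Math. 219 (2008), 1872--1893.

\end{thebibliography}

\end{document}
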